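\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\A}{\mathcal A}
\newcommand{\rA}{\overline{\mathcal A}}
\newcommand{\eA}{\overline{\overline{\mathcal A}}}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Relaxed area, uniform convergence,\\ and a conjecture of De Giorgi
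\footnote{{\it Keywords\,}: Relaxed area, higher codimension, subadditive envelope,
Lebesgue area, Osgood condition, Cantor--Vitali map}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relaxed area of the graph of a map $u\colon\Om\subset\R^n\to\R^m$ is known not to be
subadditive in $\Om$. De Giorgi conjectured that its subadditive envelope is obtained by
deleting a small closed set from $\Om$. We show that this is true for every $u$ if the deleted
sets are polyhedral of codimension two, and false if all closed $\mathcal H^{n-1}$-null sets are
allowed. The counterexample comes from comparing the relaxations with respect to
$L^1_{\loc}$- and $L^\infty_{\loc}$-convergence. For planar maps these agree under Osgood's
condition on the modulus of continuity. For every other modulus there is a continuous map for
which they differ and for which the relaxed area is not subadditive.
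\end{abstract}

\section{Introduction}

The extension of area to non-smooth surfaces by lower semicontinuity is a classical subject
that goes back to Lebesgue; see e.g. \cite{GMS,Gof,Ser}. For an open set $\Om\subset\R^n$ and a
locally Lipschitz map $v\colon\Om\to\R^m$, the area of the graph is
\[
\A(v,\Om):=\int_\Om|\M(\nabla v)|\,dx,
\]
where $\M(\nabla v)$ is the vector of all minors of $\nabla v$, including the minor $1$ of order
zero. The relaxed area of $u\in L^1_{\loc}(\Om;\R^m)$ is
\[
\rA(u,\Om):=\inf\Big\{\liminf_{j\to\infty}\A(v_j,\Om)\colon v_j\textrm{ locally Lipschitz},\
v_j\to u\textrm{ in }L^1_{\loc}(\Om;\R^m)\Big\}.
\]
When $m=1$, the set function $\rA(u,\cdot)$ is the restriction of a measure, and for continuous
$u$ it does not change if one requires locally uniform convergence; see Goffman \cite{Gof} and
Serrin \cite{Ser}. When $n,m\ge2$, De Giorgi \cite{DG} predicted, and Acerbi--Dal Maso
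\cite{ADM} proved, that $\rA(u,\cdot)$ need not be subadditive. Their examples are a map taking
three values and the map $x/|x|$; for the first, see also Bellettini--Paolini \cite{BP} and Scala
\cite{Sca}. To our knowledge, all previous examples of this phenomenon are discontinuous.

De Giorgi proposed to work instead with the countably subadditive envelope
\[
\eA(u,\Om):=\inf\Big\{\sum_{k=1}^\infty\rA(u,A_k)\colon A_k\textrm{ open},\
\bigcup_{k=1}^\infty A_k=\Om\Big\},
\]
and he conjectured that it can be recovered from $\rA$ by deleting a small closed set; see
\cite{DG} and the discussion in \cite{BSS}. The question is thus whether
\begin{equation}\label{eq:DG}
\eA(u,\Om)=\inf\big\{\rA(u,\Om\setminus\Sigma)\colon\Sigma\in\mathcal S\big\}
\end{equation}
for a class $\mathcal S$ of small relatively closed subsets of $\Om$, such as those with
$\mathcal H^{n-1}(\Sigma)=0$. The closest result we know of is due to
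Bellettini--Scala--Scianna \cite{BSS}. They prove a version of the conjecture, with finite sets
$\Sigma$, for maps $u\in W^{1,1}(\Om;\mathbb S^1)$ on planar Lipschitz domains.

One can also try to repair a relaxed functional by strengthening the topology. For the area, this
has been done with strict $\BV$ convergence in \cite{BCS,Muc}, and with uniform convergence of
piecewise smooth maps in \cite{BEPS}. Our starting point is the work of Lahti--Nguyen \cite{LN}
on a BMO-type functional. They find that its $\Gamma$-limit is the same in all
$L^p_{\loc}$-topologies with $p<\infty$, whereas uniform convergence retains a concentrated part
of the energy. They treat Cantor parts by uniform approximation, modeled on the Cantor--Vitali
function. We apply this idea to the area, where the concentrated quantity is the singular part
of the Jacobian determinant.

\begin{definition}
For $1\le p\le\infty$, we define $\rA_p(u,\Om)$ in the same way as $\rA(u,\Om)$, but with the
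requirement that $v_j-u\to0$ in $L^p_{\loc}(\Om;\R^m)$.
\end{definition}

Thus $\rA_1=\rA$, and $\rA_\infty$ is the non-parametric Lebesgue area. By a \emph{modulus} we
mean a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with
$\omega(0)=0$ and $\omega(1)=1$. A map $u$ is \emph{$\omega$-continuous} if
$|u(x)-u(x')|\le c\,\omega(|x-x'|)$ for some $c<\infty$ and all $x,x'$. A set $\Sigma\subset\Om$
is \emph{polyhedral} if it is a union of closed $(n-2)$-dimensional cubes that is locally finite
in $\Om$. For $n=2$ this means a set with no accumulation point in $\Om$.

We prove two theorems. The first compares the topologies.

\begin{theorem}\label{thm:topologies}
Let $n,m\ge2$, let $q:=\min\{n,m\}-1$, and let $\omega$ be a modulus. Consider the condition
\begin{equation}\label{eq:Osgood}
\int_0^1\frac{t^{q-1}}{\omega(t)^q}\,dt=\infty.
\end{equation}
\begin{enumerate}
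\item If \eqref{eq:Osgood} holds, $\Om\subset\R^n$ is open and bounded, and
$u\colon\Om\to\R^m$ is $\omega$-continuous, then $\rA_p(u,\Om)=\rA_\infty(u,\Om)$ for all
$1\le p<\infty$.
\item If \eqref{eq:Osgood} fails and $m=n$, then there is an $\omega$-continuous map
$u\in W^{1,1}_{\loc}(\R^n;\R^n)$ and an open cube $A$ such that
\[
\rA_p(u,A)<\rA_\infty(u,A)<\infty\quad\textrm{for all }1\le p<\infty.
\]
Moreover, $\rA(u,A_1\cup A_2)>\rA(u,A_1)+\rA(u,A_2)$ for some bounded open sets $A_1,A_2$.
\end{enumerate}
\end{theorem}

The second determines for which classes of sets De Giorgi's formula is valid.

\begin{theorem}\label{thm:DG}
Let $n,m\ge2$.
\begin{enumerate}
\item For every open $\Om\subset\R^n$ and every $u\in L^1_{\loc}(\Om;\R^m)$, formula
\eqref{eq:DG} holds when $\mathcal S$ is the class of polyhedral sets. If $\Om$ is a bounded
Lipschitz domain and $\rA(u,\Om)<\infty$, then finite unions of $(n-2)$-cubes suffice.
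\item If $m=n$ and $\Om=(-1,2)^n$, then there is a continuous map $u\in W^{1,1}(\Om;\R^n)$ and a
compact set $Z\subset\Om$ of Hausdorff dimension zero such that
\[
\rA(u,\Om\setminus Z)+1=\eA(u,\Om)=\rA(u,\Om)<\infty.
\]
\end{enumerate}
\end{theorem}

So \eqref{eq:DG} is false for the class of closed $\mathcal H^{n-1}$-null sets, and also for
the class of closed $\mathcal H^s$-null sets for any $s>0$. For $n=2$, the formula with finite
sets extends from the circle-valued Sobolev maps of \cite{BSS} to all maps of finite relaxed
area. When $\min\{n,m\}=2$, condition \eqref{eq:Osgood} is Osgood's condition
$\int_0^1dt/\omega(t)=\infty$. It fails in every dimension for $\omega(t)=t^\alpha$ with
$\alpha<1$, so even H\"older continuous maps can have non-subadditive relaxed area.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n,m\ge2$ and $\Om\subset\R^n$ is open. The letter $C$ denotes constants that depend
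only on $n$ and $m$, unless we say otherwise. We write $|E|$ for the Lebesgue measure of $E$,
$u_E$ for the mean value of $u$ in $E$, and $|x|_\infty:=\max_\alpha|x_\alpha|$. For $\BV$ theory
we refer to \cite{AFP}.

We have $|\M(\xi)|=\sqrt{\det(I+\xi^T\xi)}\ge\max\{1,|\xi|\}$, and $|\M(\xi)|\le1+|\xi|$ if $\xi$
has rank at most one. We use the notation $\A(v,E)=\int_E|\M(\nabla v)|\,dx$ for every
$v\in W^{1,1}_{\loc}$ and every Borel set $E$.

By mollification and a partition of unity, $\rA_p$ does not change if the competitors are
required to be $C^1$. Clearly $\rA\le\rA_p\le\rA_\infty$, and a diagonal argument shows that
$\rA(\cdot,\Om)$ is lower semicontinuous in $L^1_{\loc}$. The nearest point projection onto a
ball of $\R^m$ is $1$-Lipschitz, so composing with it does not increase the area. Hence
\begin{equation}\label{eq:p}
\rA_p(u,\Om)=\rA(u,\Om)\quad\textrm{if $u$ is bounded and }1\le p<\infty.
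\end{equation}
If $\Om$ is also bounded, the same argument shows that one may require convergence in
$L^1(\Om)$, as is done in \cite{ADM,BSS}.

If $\rA(u,\Om)<\infty$, we can choose competitors $v_j\to u$ such that
$\A(v_j,\Om)\to\rA(u,\Om)$ and the measures $\A(v_j,\cdot)$ converge weakly* in $\Om$ to a
measure $\nu$. We call $\{v_j\}$ a \emph{recovery sequence with limit measure} $\nu$. Then
$u\in\BV_{\loc}(\Om;\R^m)$, and
\begin{equation}\label{eq:nu}
\nu(\Om)\le\rA(u,\Om),\qquad \mathcal L^n\le\nu,\qquad |Du|\le\nu,\qquad
\limsup_{j\to\infty}\A(v_j,K)\le\nu(K)
\end{equation}
for compact $K\subset\Om$. We will use the following result of Acerbi--Dal Maso
\cite[Theorems 3.7 and 6.4]{ADM}.

\begin{theorem}\label{thm:ADM}
Let $\Om$ be bounded and let $u\in W^{1,1}(\Om;\R^m)$ be bounded. Then
$\rA(u,\Om)\ge\A(u,\Om)$. If $\rA(u,\Om)=\A(u,\Om)<\infty$, then there are
$v_j\in C^1(\Om;\R^m)$ such that $v_j\to u$ and $\M(\nabla v_j)\to\M(\nabla u)$ in $L^1(\Om)$.
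\end{theorem}

Given a modulus $\omega$, let $t_i:=\omega^{-1}(2^{-i})$ for $i\ge0$. By concavity,
$t_{i+1}\le t_i/2$. Thus the integral in \eqref{eq:Osgood}, taken over $[t_{i+1},t_i]$, is
comparable to $(2^it_i)^q$, and
\begin{equation}\label{eq:series}
\eqref{eq:Osgood}\textrm{ holds if and only if }\sum_{i=0}^\infty(2^it_i)^q=\infty.
\end{equation}

Both of our examples belong to a family of \emph{Cantor--Vitali maps} of $\R^n$. Maps of this
kind are well known; see Ponomarev \cite{Pon}, M\"uller \cite{Mul}, and \cite{GMS}. Fix numbers
\[
\theta_i\in\{1\}\cup(0,\tfrac12],\quad i\ge1,\quad\textrm{with $\theta_i<1$ for infinitely many }i,
\]
and let $\Theta_0:=1$ and $\Theta_i:=\theta_1\cdots\theta_i$. Let $\cQ_0:=\{[0,1]^n\}$. To obtain
$\cQ_i$, divide each cube of $\cQ_{i-1}$ into $2^n$ congruent closed cubes $R$, and replace each
$R$ by the concentric cube $Q=\theta_iR$. We call $R\setminus Q$ a \emph{frame of level} $i$; it
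is empty if $\theta_i=1$. The family $\cQ_i$ consists of $2^{in}$ cubes of side
$a_i:=2^{-i}\Theta_i$. Let $Z_i$ be their union and let $Z:=\bigcap_iZ_i$. Then
$|Z_i|=\Theta_i^n\to0$. Since $\theta_i<1$ infinitely often, $Z$ does not meet the boundary of
any of the cubes. Let $\mu$ be the probability measure on $Z$ with $\mu(Q)=2^{-in}$ for all
$Q\in\cQ_i$.

On each cube $R$ as above, with center $z$ and side $2s$, let
\[
\Psi_i(x):=z+\frac{x-z}{\max\{\theta_i,\,|x-z|_\infty/s\}},
\]
and let $\Psi_i$ be the identity outside these cubes. Thus $\Psi_i$ dilates $Q$ onto $R$ and
projects the frame radially onto $\partial R$. Let $U_0$ be the nearest point projection of
$\R^n$ onto $[0,1]^n$, and let $U_i:=U_{i-1}\circ\Psi_i$.

\begin{lemma}\label{lem:CV}
The maps $U_i$ converge uniformly to a map $u\in W^{1,1}_{\loc}(\R^n;\R^n)$ with the following
properties.
\begin{enumerate}
\item The map $U_i$ sends each $Q\in\cQ_i$ by a homothety onto a dyadic cube $Q'$ of side
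$2^{-i}$. We have $u(Q)\subset Q'$, and $u=U_i$ outside the interiors of the cubes of $\cQ_i$.
\item $|u-U_i|\le\sqrt n\,2^{-i}$ and $|\nabla U_i|\le C/\Theta_i$.
\item The map $u$ is locally Lipschitz in $\R^n\setminus Z$, we have $\det\nabla u=0$ a.e., and
$\A(u,Z_k)\le C\Theta_k$ for all $k\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The claims about $U_i$ in (1) and (2) follow by induction, since $|\nabla\Psi_i|\le C/\theta_i$
and $U_{i-1}$ is a homothety of ratio $1/\Theta_{i-1}$ on each $R$. For $k>i$, the map $\Psi_k$
sends each cube of $\cQ_i$ into itself and is the identity outside the interiors of these cubes.
This gives the uniform convergence, the rest of (1) and (2), and the local Lipschitz continuity
off $Z$.

On each frame, and outside $[0,1]^n$, the map $u$ takes values in the boundary of a cube, so
$\det\nabla u=0$ a.e. On a frame of level $i$ with center $z$ we have
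$|\nabla u|\le C2^{-i}/|x-z|_\infty$ and $|x-z|_\infty\le s=2^{-i-1}\Theta_{i-1}$. Hence
\[
|\M(\nabla u)|\le C\big(2^{-i}/|x-z|_\infty\big)^{n-1}
\]
there, and the integral over the frame is at most $C2^{-in}\Theta_{i-1}$. Summing over the frames
in $Z_k$, we get
\[
\A(u,Z_k\setminus Z)\le C\sum_{i>k,\ \theta_i<1}\Theta_{i-1}\le 2C\Theta_k.
\]
Finally, $\int_{Z_i}|\nabla U_i|\,dx\le C\Theta_i^{n-1}\to0$. So $\{U_i\}$ is a Cauchy sequence
in $W^{1,1}_{\loc}$, and $u\in W^{1,1}_{\loc}$.
\end{proof}

\section{Lower bounds}

This section contains the proofs of Theorem \ref{thm:topologies}(1) and Theorem \ref{thm:DG}(2).
The main point is that if $u$ can be uniformly approximated by Lipschitz maps at a good enough
rate, then $L^1_{\loc}$-convergence to $u$ can be upgraded to uniform convergence at no cost.
Truncating around a fixed smooth map, at a level chosen by the pigeonhole principle, is a
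standard device in lower semicontinuity proofs; see e.g. \cite{ADM}. Here the map varies with the
level.

\begin{proposition}\label{prop:truncation}
Let $\Om$ be bounded, let $q=\min\{n,m\}-1$, and let $u\colon\Om\to\R^m$. Suppose that there are
Lipschitz maps $U_i\colon\Om\to\R^m$ and numbers $c>0$, $L_i\ge1$, such that
\[
|u-U_i|\le c\,2^{-i},\qquad|\nabla U_i|\le L_i,\qquad\sum_{i=1}^\infty L_i^{-q}=\infty.
\]
Then $\rA_\infty(u,\Om)=\rA(u,\Om)$.
\end{proposition}
\begin{proof}
We need to show that $\rA_\infty\le\rA$, so assume $\rA(u,\Om)<\infty$. Let $\{v_j\}$ be a
recovery sequence with $M:=\sup_j\A(v_j,\Om)<\infty$. Let $r_i:=c\,2^{-i}$. Take a smooth
function $\chi\colon[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$,
and define
\[
g_i(y):=\chi(|y|/r_i)\,y,\qquad w_{ij}:=U_i+g_i(v_j-U_i).
\]
Then $|w_{ij}-u|\le4r_i$. We have $w_{ij}=v_j$ on the open set $\{|v_j-u|<r_i\}$, and
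$w_{ij}=U_i$ on the open set $\{|v_j-u|>4r_i\}$. On the remaining set
\[
E_{ij}:=\{r_i\le|v_j-u|\le4r_i\}
\]
we write $\nabla w_{ij}=B\nabla v_j+(I-B)\nabla U_i$, where $B=\nabla g_i(v_j-U_i)$ satisfies
$|B|\le C$. A minor of this sum has order at most $q+1$, and it is a sum of products of a minor
of the first term and a minor of the second. The products in which the first factor has order at
least one are bounded by $CL_i^q|\M(\nabla v_j)|$, and the others by $CL_i^{q+1}$. Therefore
\begin{equation}\label{eq:trunc}
\A(w_{ij},\Om)\le\A(v_j,\Om)+CL_i^q\A(v_j,E_{ij})+CL_i^{q+1}\big|\{|v_j-u|\ge r_i\}\big|.
\end{equation}

Fix $k\in\N$ and choose $l>k$ with $\sum_{i=k}^lL_i^{-q}\ge3Mk$. For fixed $j$, every point
belongs to at most three of the sets $E_{ij}$, so $\sum_i\A(v_j,E_{ij})\le3M$. Thus there is an
index $i=i(j)\in[k,l]$ with $L_i^q\A(v_j,E_{ij})\le1/k$. Since $|\Om|<\infty$, we have $v_j\to u$
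in measure, and so the last term of \eqref{eq:trunc} tends to zero as $j\to\infty$, uniformly for
$i\in[k,l]$. Taking $j$ large, we obtain a locally Lipschitz map $w_k$ with
\[
|w_k-u|\le4r_k\quad\textrm{and}\quad\A(w_k,\Om)\le\rA(u,\Om)+C/k.
\]
Letting $k\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:topologies}(1)]
By McShane's extension, applied to each component, we can assume that $u$ is
$\omega$-continuous on $\R^n$. Let $U_i$ be the mollification of $u$ at scale $t_i$. For some
$c\ge1$ independent of $i$, we have $|u-U_i|\le c\,2^{-i}$ and
$|\nabla U_i|\le c/(2^it_i)=:L_i$. By \eqref{eq:series}, Proposition \ref{prop:truncation}
applies, and we conclude since $\rA\le\rA_p\le\rA_\infty$.
\end{proof}

Next we show that uniform convergence always detects the measure $\mu$.

\begin{proposition}\label{prop:uniform}
Let $u$ be a Cantor--Vitali map. For every bounded open set $A\subset\R^n$,
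\begin{equation}\label{eq:uniform}
\A(u,A)+\mu(A)\le\rA_\infty(u,A)\le\A(u,A)+1
\quad\textrm{and}\quad\rA(u,A\setminus Z)=\A(u,A).
\end{equation}
\end{proposition}
\begin{proof}
Let $v_j\to u$ locally uniformly in $A$, and let $Q\in\cQ_i$ be contained in $A$. On $\partial Q$
the map $u$ agrees with a homothety of $Q$ onto $Q'$. By degree theory, any given compact subset
of $\inte Q'$ is contained in $v_j(Q)$ for large $j$. The area formula then gives
\[
\liminf_{j\to\infty}\A(v_j,Q)\ge\liminf_{j\to\infty}\int_Q|\det\nabla v_j|\,dx\ge|Q'|=\mu(Q).
\]
Applying also Theorem \ref{thm:ADM} in the open set $A\setminus Z_i$, we get
\[
\liminf_{j\to\infty}\A(v_j,A)\ge\A(u,A\setminus Z_i)+\sum_{Q\in\cQ_i,\ Q\subset A}\mu(Q).
\]
Letting $i\to\infty$ gives the first inequality. The second follows from $U_i\to u$ and
\[
\A(U_i,A)\le\A(u,A)+\A(U_i,Z_i)=\A(u,A)+(1+\Theta_i^2)^{n/2}.
\]
Finally, $u$ is itself a competitor in $A\setminus Z$, and $|Z|=0$. Together with Theorem
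\ref{thm:ADM}, this gives the last equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DG}(2)]
We choose the numbers $\theta_i$ in consecutive blocks. If the $k$th block starts at the index
$i_k$, choose $\theta_{i_k}\le1/2$ so small that
\[
2^{ni_k}a_{i_k}^{1/k}\le1/k,
\]
and then let $\theta_i=1$ for the next $\lceil\Theta_{i_k}^{1-n}\rceil$ indices. Covering $Z$ by
the cubes of $\cQ_{i_k}$, we see that $\mathcal H^s(Z)=0$ for every $s>0$. On the other hand,
each block contributes at least $1$ to $\sum_i\Theta_i^{n-1}$, so this series diverges.

By Lemma \ref{lem:CV}(2) and Proposition \ref{prop:truncation}, we have
$\rA(u,A)=\rA_\infty(u,A)$ for every open $A\subset\Om$. Thus by \eqref{eq:uniform}, every
countable open cover $\{A_k\}$ of $\Om$ satisfies
\[
\sum_k\rA(u,A_k)\ge\sum_k\big(\A(u,A_k)+\mu(A_k)\big)\ge\A(u,\Om)+1\ge\rA(u,\Om).
\]
Since also $\eA\le\rA$, we get $\eA(u,\Om)=\rA(u,\Om)=\A(u,\Om)+1<\infty$. By
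\eqref{eq:uniform} again, $\rA(u,\Om\setminus Z)=\A(u,\Om)$.
\end{proof}

For the failure of subadditivity we will need one more lower bound, which holds for every choice
of the parameters.

\begin{lemma}\label{lem:strict}
If $u$ is a Cantor--Vitali map and $\Om=(-1,2)^n$, then $\rA(u,\Om)>\A(u,\Om)$.
\end{lemma}
\begin{proof}
Take $\phi\in C_c^\infty(\Om)$ with $\phi=1$ in a neighborhood of $[0,1]^n$. For every locally
Lipschitz $v=(v^1,\ldots,v^n)$, Stokes' theorem gives
\begin{equation}\label{eq:Stokes}
\int_\Om\phi\,\frac{\det\nabla v}{1+(v^1)^2}\,dx
=-\int_\Om\arctan(v^1)\det(\nabla\phi,\nabla v^2,\ldots,\nabla v^n)\,dx=:I(v).
\end{equation}
Since $u=U_0$ near the support of $\nabla\phi$, we have $I(u)=I(U_0)=\pi/4$. If the lemma were
false, Theorem \ref{thm:ADM} would give $v_j\to u$ with $\M(\nabla v_j)\to\M(\nabla u)$ in
$L^1(\Om)$. Then $I(v_j)\to I(u)$. But $\det\nabla v_j\to\det\nabla u=0$ in $L^1(\Om)$, so
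$I(v_j)\to0$ by \eqref{eq:Stokes}, a contradiction.
\end{proof}

\section{Upper bounds}

It remains to prove Theorem \ref{thm:DG}(1) and Theorem \ref{thm:topologies}(2). Both rest on
the next lemma, which changes boundary values by folding a copy of the graph into a thin layer.
Thin layers carrying a definite amount of area already appear in the examples of \cite{ADM}, and
the choice of the center by averaging is the one used in the deformation theorem of
Federer--Fleming \cite{FF}.

A \emph{convex body} is a compact convex set $K\subset\R^n$ with nonempty interior. It is
\emph{$\rho$-fat} if it contains a ball of radius $\rho d$, where $d$ is its diameter. For
$F\subset\partial K$, we denote by $\partial F$ the boundary of $F$ relative to $\partial K$.

\begin{lemma}\label{lem:fold}
Let $K$ be a $\rho$-fat convex body of diameter $d$, and let $F\subset\partial K$ be relatively
open. Let $v\colon K\to\R^m$ be Lipschitz, let $y\in\R^m$, and let $\eps>0$. Then there is a
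locally Lipschitz map $w\colon K\setminus\partial F\to\R^m$ such that $w=y$ on $F$, $w=v$ near
$\partial K\setminus\overline F$, $\Vert w-v\Vert_{L^1(K)}<\eps$, and
\[
\A(w,K)\le C\A(v,K)+\frac Cd\int_K|v-y|\,dx,\qquad C=C(n,m,\rho).
\]
\end{lemma}
\begin{proof}
By dilating the graph we can assume that $d=1$. Let $B(x_0,\rho)\subset K$. The function
$|x|^{1-n}$ is locally integrable, so by the theorems of Fubini and Chebyshev there is
$c\in B(x_0,\rho/2)$ with
\begin{equation}\label{eq:center}
\int_K\frac{|\M(\nabla v)(z)|}{|z-c|^{n-1}}\,dz\le C\A(v,K)
\quad\textrm{and}\quad|v(c)-y|\le C\int_K|v-y|\,dx.
\end{equation}
We can assume that $c=0$. Write $x\in K\setminus\{0\}$ as $x=t\xi$ with $0<t\le1$ and
$\xi\in\partial K$. As functions of $x$, these satisfy $|\nabla t|\le C$ and
$|\nabla\xi|\le C/|x|$. For $0<\eta<1/4$, let
\[
h=h(\xi):=\eta\min\{1,\dist(\xi,\partial K\setminus F)\},
\]
with $h=\eta$ if $F=\partial K$. Define $w(0):=v(0)$ and
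\[
w(t\xi):=\begin{cases}
v(t\xi)&\textrm{if }t\le1-2h,\\[2pt]
v\Big(\dfrac{(1-2h)(1-h-t)}{h}\,\xi\Big)&\textrm{if }1-2h<t\le1-h,\\[6pt]
y+\dfrac{1-t}{h}\,(v(0)-y)&\textrm{if }1-h<t\le1.
\end{cases}
\]
This map is locally Lipschitz in $K\setminus\partial F$ and has the required boundary values. It
is bounded independently of $\eta$, and it differs from $v$ only in a set of measure at most
$C\eta$. Thus $\Vert w-v\Vert_{L^1(K)}<\eps$ when $\eta$ is small.

Consider the middle layer $L:=\{1-2h<t<1-h\}$. The graph of $w$ over $L$ is parametrized by
$z\mapsto(\psi(z),v(z))$, where
\[
\psi(\tau\xi):=\Big(1-h-\frac{h\tau}{1-2h}\Big)\xi,\qquad \xi\in F,\quad0<\tau<1-2h,
\]
is a locally bi-Lipschitz bijection onto $L$. We have $|\nabla\psi(z)|\le C/|z|$, while the
derivative of $\psi$ in the direction $z/|z|$ is bounded by $C$. Hence, in an orthonormal basis
containing $z/|z|$, every minor of $\nabla\psi(z)$ is bounded by $C|z|^{1-n}$. By Laplace
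expansion, the area element of the parametrization is at most $C|z|^{1-n}|\M(\nabla v)(z)|$. The
area formula and \eqref{eq:center} now give $\A(w,L)\le C\A(v,K)$.

In the outer layer $L':=\{1-h<t<1\}$, the gradient $\nabla w$ has rank at most one, and
$|\nabla w|\le C|v(0)-y|/h$. Integrating first in $t$, we see that $\int_{L'}h^{-1}\,dx\le C$.
Thus
\[
\A(w,L')\le|K|+C|v(0)-y|\le\A(v,K)+C\int_K|v-y|\,dx
\]
by \eqref{eq:center}. Adding the three contributions, we get the result.
\end{proof}

The lemma allows us to glue recovery sequences, at the price of a polyhedral singular set.

\begin{proposition}\label{prop:glue}
Let $u\in L^1_{\loc}(\Om;\R^m)$ and $\eps>0$. There is a polyhedral set $\Sigma\subset\Om$ with
\[
\rA(u,\Om\setminus\Sigma)\le\eA(u,\Om)+4\eps.
\]
If $\Om$ is a bounded Lipschitz domain and $\rA(u,\Om)<\infty$, then $\Sigma$ can be taken to be
a finite union of $(n-2)$-cubes.
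\end{proposition}
\begin{proof}
We can assume that $\eA(u,\Om)<\infty$. Take an open cover $\{A_k\}_{k\ge1}$ of $\Om$ with
$\sum_k\rA(u,A_k)<\eA(u,\Om)+\eps$. In each $A_k$, take a recovery sequence $\{v^k_j\}$ with
limit measure $\nu_k$. Translate the dyadic grid so that all of its hyperplanes are null for
every $\nu_k$.

Let $\mathcal W$ consist of the maximal closed dyadic cubes $Q$ of side at most $1$ for which
$Q\subset A_{k(Q)}$ for some index $k(Q)$. These cubes cover $\Om$ and have disjoint interiors.
The family is locally finite in $\Om$, because near any given point all sufficiently small cubes
lie in some $A_k$. We abbreviate $\nu_Q:=\nu_{k(Q)}$. Then by \eqref{eq:nu},
\begin{equation}\label{eq:sumQ}
\sum_{Q\in\mathcal W}\nu_Q(Q)\le\sum_k\nu_k(A_k)<\eA(u,\Om)+\eps.
\end{equation}

Suppose that $Q,P\in\mathcal W$ meet in an $(n-1)$-dimensional cube. Divide it into congruent
$(n-1)$-cubes $F$ of side $\delta=\delta(Q,P)$. Let $K_F^Q\subset Q$ and $K_F^P\subset P$ be the
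two right pyramids with base $F$ and height $\delta/2$, and let $y_F$ be the mean value of $u$ in
their union. By the Poincar\'e inequality and \eqref{eq:nu},
\begin{equation}\label{eq:eF}
\frac1\delta\int_{K_F^Q\cup K_F^P}|u-y_F|\,dx\le Ce_F,\qquad
e_F:=\nu_Q(K_F^Q)+\nu_P(K_F^P).
\end{equation}
The pyramids have bounded overlap and lie within distance $\delta$ of $Q\cap P$, which is null
for $\nu_Q$ and $\nu_P$. Therefore, by choosing the numbers $\delta(Q,P)$ small, we can make the
sum of all the numbers $e_F$, over all pairs of cubes, as small as we like. Let $\Sigma$ be the
union of the relative boundaries of all the cubes $F$. This is a polyhedral set.

Fix $Q\in\mathcal W$. Its boundary is a finite union of cubes $F$. The corresponding pyramids
$K_F^Q$ have disjoint interiors, since the facet of $Q$ nearest to an interior point of $K_F^Q$
is the one containing $F$. In each pyramid apply Lemma \ref{lem:fold} to $v_j^{k(Q)}$, the
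relative interior of $F$, and the value $y_F$, with $L^1$ error less than $1/j$. Leave
$v_j^{k(Q)}$ unchanged in the rest of $Q$. This gives locally Lipschitz maps $w_j^Q$ on
$Q\setminus\Sigma$, with $w^Q_j=y_F$ on $F\setminus\Sigma$ and $w_j^Q\to u$ in $L^1(Q)$. By
\eqref{eq:nu} and \eqref{eq:eF},
\[
\limsup_{j\to\infty}\A(w_j^Q,Q)\le\nu_Q(Q)+C\sum_{F\subset\partial Q}e_F.
\]
The values on the cubes $F$ do not depend on $j$. Hence, for any choice of indices $j(Q)$, the
maps $w^Q_{j(Q)}$ fit together to form a locally Lipschitz map on $\Om\setminus\Sigma$. By taking
the indices large, we can make this map arbitrarily close to $u$ in $L^1(\Om)$, with area at most
\[
\sum_Q\nu_Q(Q)+2C\sum_Fe_F+\eps.
\]
Choosing the numbers $\delta(Q,P)$ so that $2C\sum_Fe_F<\eps$ and using \eqref{eq:sumQ}, we get
$\rA(u,\Om\setminus\Sigma)\le\eA(u,\Om)+3\eps$.

Now let $\Om$ be a bounded Lipschitz domain with $\rA(u,\Om)<\infty$, and let $\{v_j^0\}$ be a
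recovery sequence in $\Om$ with limit measure $\nu_0$. We first check that no area escapes to the
boundary. There is $X\in C_c^\infty(\R^n;\R^n)$ such that $\Phi_s(x):=x+sX(x)$ maps
$\overline\Om$ into $\Om$ for all small $s>0$. Using the competitors $v_j^0\circ\Phi_s$, we get
$\rA(u\circ\Phi_s,\Om)\le(1+o(1))\nu_0(\Om)$ as $s\to0$. By lower semicontinuity,
$\rA(u,\Om)=\nu_0(\Om)$. It follows that
\[
\limsup_{j\to\infty}\A(v_j^0,V)\le\nu_0(V)\quad\textrm{for every relatively closed }V\subset\Om.
\]
Choose the grid so that its hyperplanes are also $\nu_0$-null. Take a finite family
$\mathcal W'\subset\mathcal W$ such that the union $V$ of the remaining cubes has
$\nu_0(V)<\eps$. Repeat the construction, using $v_j^0$ with one and the same $j$ in all of $V$,
and making no changes between two cubes that both lie in $V$. Then only finitely many cubes $F$
occur, and the estimate increases by at most $\eps$.
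\end{proof}

For the remaining proofs we use a version of the relaxed area with constant boundary values. For
a convex body $K$, a map $u\in L^1(K;\R^m)$, and $y\in\R^m$, let $\D(u,K,y)$ be the infimum of
$\liminf_j\A(v_j,K)$ over Lipschitz maps $v_j\to u$ in $L^1(K)$ such that each $v_j$ equals $y$
near $\partial K$. This functional is lower semicontinuous in $L^1(K)$, and
$\rA(u,\inte K)\le\D(u,K,y)$.

\begin{lemma}\label{lem:D}
Let $K$ be a $\rho$-fat convex body of diameter $d$, let $u\in L^1(K;\R^m)$, and let
$y,y'\in\R^m$. With $C=C(n,m,\rho)$, the following hold.
\begin{enumerate}
\item If $K$ is a finite union of convex bodies $K_\alpha$ with disjoint interiors, then
$\D(u,K,y)\le\sum_\alpha\D(u,K_\alpha,y)$.
\item $\D(u,K,y)\le\D(u,K,y')+C|y-y'|d^{n-1}$.
\item Suppose that $v_j$ are locally Lipschitz, $v_j\to u$ in $L^1_{\loc}(\inte K)$, and
$\A(v_j,\cdot)$ converges weakly* to $\nu$ in $\inte K$. Then
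\[
\D(u,K,y)\le C\nu(\inte K)+\frac Cd\int_K|u-y|\,dx.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we join competitors on the sets $K_\alpha$. For (2), take a competitor that equals $y'$
near $\partial K$. In a thin shell where it is constant, interpolate from $y'$ to $y$, linearly
in the function $t$ of the proof of Lemma \ref{lem:fold}. The new gradient has rank at most one,
so the area grows by at most $C|y-y'|d^{n-1}$.

For (3), let $K_s\subset\inte K$ be the image of $K$ under a homothety of ratio $s\in(1/2,1)$
centered at an interior point. Apply Lemma \ref{lem:fold} to $v_j$ in $K_s$, with
$F=\partial K_s$ and $\eps=1/j$, and extend the result by $y$. These maps converge to the map
$u_s$ that equals $u$ in $K_s$ and $y$ elsewhere. Thus
\[
\D(u_s,K,y)\le C\nu(K_s)+\frac Cd\int_K|u-y|\,dx+|K|.
\]
Since $|K|\le\nu(\inte K)$, the claim follows by letting $s\to1$.
\end{proof}

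\begin{proof}[Proof of Theorem \ref{thm:DG}(1)]
In view of Proposition \ref{prop:glue}, we only need to show that
\begin{equation}\label{eq:removable}
\eA(u,\Om)\le\rA(u,\Om\setminus\Sigma)
\end{equation}
for every polyhedral set $\Sigma$. Assume that the right-hand side is finite, and let $\nu$ be
the limit measure of a recovery sequence in $\Om\setminus\Sigma$. Almost every line parallel to a
given coordinate axis misses the closed set $\Sigma$. By the characterization of $\BV$ in terms
of one-dimensional sections \cite[Section 3.11]{AFP}, it follows that
$u\in\BV_{\loc}(\Om;\R^m)$ and $|Du|(\Sigma)=0$.

Write $\Sigma$ as a countable union of compact sets $\Sigma_l$, and fix $l$. In a neighborhood of
$\Sigma_l$, the set $\Sigma$ is contained in finitely many hyperplanes. Let $x\in\Sigma_l$, and
let $r$ be so small that the closure of $B=B(x,r)$ lies in this neighborhood and meets only those
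hyperplanes that contain $x$. They cut $\overline B$ into convex bodies $K_\alpha$ whose interiors
miss $\Sigma$. Up to similarity, only finitely many shapes occur as $x$ and $r$ vary. By Lemma
\ref{lem:D}(1) and (3), the Poincar\'e inequality, and \eqref{eq:nu},
\[
\rA(u,B)\le\sum_\alpha\D(u,K_\alpha,u_B)
\le C_l\Big(\nu(B\setminus\Sigma)+\frac1r\int_B|u-u_B|\,dx\Big)
\le C_l'\,\nu(B\setminus\Sigma),
\]
where the constants do not depend on $x$ or $r$.

Given $\delta>0$, the Besicovitch covering theorem provides a countable cover of $\Sigma_l$ by
such balls, with radii less than $\delta$ and with overlap bounded by $C$. The sum of $\rA(u,B)$
over these balls is at most
\[
CC_l'\,\nu\big(\{x\in\Om\setminus\Sigma\colon\dist(x,\Sigma_l)<\delta\}\big),
\]
which tends to zero as $\delta\to0$, because $\nu$ is finite. Hence for any $\eps>0$, we can cover
$\Sigma$ by countably many balls $B_k\subset\Om$ with $\sum_k\rA(u,B_k)<\eps$. Together with
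$\Om\setminus\Sigma$, they form an open cover of $\Om$, and \eqref{eq:removable} follows.
\end{proof}

Finally, we show that if $\sum_i\Theta_i^{n-1}$ converges, then $L^1$-convergence can avoid
paying for the measure $\mu$ on small cubes.

\begin{proposition}\label{prop:thin}
For every Cantor--Vitali map $u$ and every $k\ge0$,
\[
\sum_{Q\in\cQ_k}\rA(u,\inte Q)\le C\Theta_k+C\sum_{i=k}^\infty\Theta_i^{n-1}.
\]
\end{proposition}
\begin{proof}
For $Q\in\cQ_i$, let $y_Q$ be the center of the cube $Q'$ of Lemma \ref{lem:CV}. Fix $l>k$. Let
$u_l:=u$ outside $Z_l$, and let $u_l:=y_Q$ in each $Q\in\cQ_l$. Define
\[
S_i:=\sum_{Q\in\cQ_i}\D(u_l,Q,y_Q),\qquad k\le i\le l.
\]
Then $S_l\le|Z_l|=\Theta_l^n$.

Let $k<i\le l$ and $P\in\cQ_{i-1}$. The cube $P$ is the union of $2^n$ cubes $Q\in\cQ_i$ and
their frames. We have $|y_Q-y_P|\le C2^{-i}$, so Lemma \ref{lem:D}(2) gives
\[
\D(u_l,Q,y_P)\le\D(u_l,Q,y_Q)+C2^{-i}a_i^{n-1}.
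\]
If $\theta_i<1$, we cut the closure of each frame, with center $z$, into the $2n$ convex bodies
$K$ on which $\pm(x-z)_\alpha=|x-z|_\infty$. Since $\theta_i\le1/2$, they are $\rho$-fat with
$\rho=\rho(n)$. In $\inte K$ the map $u_l=u$ is Lipschitz, and $|u-y_P|\le C2^{-i}$. By Lemma
\ref{lem:D}(3), applied with $v_j=u$,
\[
\D(u_l,K,y_P)\le C\A(u,K)+C2^{-i}a_{i-1}^{n-1}.
\]
Now use Lemma \ref{lem:D}(1) and sum over the $2^{(i-1)n}$ cubes $P$. Recalling that
$a_i=2^{-i}\Theta_i$, we get
\[
S_{i-1}\le S_i+C\Theta_{i-1}^{n-1}+C\A(u,Z_{i-1}\setminus Z_i).
\]
Adding these inequalities and using Lemma \ref{lem:CV}(3), we obtain
\[
\sum_{Q\in\cQ_k}\rA(u_l,\inte Q)\le S_k
\le\Theta_l^n+C\sum_{i=k}^\infty\Theta_i^{n-1}+C\Theta_k.
\]
Since $u_l\to u$ in $L^1$ as $l\to\infty$, the result follows by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:topologies}(2)]
Here $q=n-1$. The sequence $2^it_i$ is nonincreasing and starts at $1$. Let $\Theta_i$ be the
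largest integer power of $2$ that does not exceed $2^it_i$. Then
$\theta_i:=\Theta_i/\Theta_{i-1}\in\{1\}\cup(0,1/2]$. Since \eqref{eq:Osgood} fails, we have
$\sum_i\Theta_i^{n-1}<\infty$ by \eqref{eq:series}; in particular, $\theta_i<1$ infinitely often.
Let $u$ be the corresponding Cantor--Vitali map.

If $t_{i+1}<|x-x'|\le t_i$, then by Lemma \ref{lem:CV}(2),
\[
|u(x)-u(x')|\le2\sqrt n\,2^{-i}+Ct_i/\Theta_i\le C2^{-i}\le2C\omega(|x-x'|).
\]
Since $u$ is also bounded, it is $\omega$-continuous.

By Proposition \ref{prop:thin},
\[
\eps_k:=\sum_{Q\in\cQ_k}\rA(u,\inte Q)\to0\quad\textrm{as }k\to\infty.
\]
On the other hand, \eqref{eq:uniform} gives $2^{-kn}\le\rA_\infty(u,\inte Q)<\infty$ for each of
the $2^{kn}$ cubes $Q\in\cQ_k$. If $\eps_k<1$, then some $Q\in\cQ_k$ satisfies
$\rA(u,\inte Q)<2^{-kn}$. In view of \eqref{eq:p}, this proves the first claim with $A=\inte Q$.

For the second claim, let $\Om=(-1,2)^n$, let $A_1:=\Om\setminus Z$, and let $A_2$ be the union
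of the interiors of the cubes of $\cQ_k$. These interiors are disjoint, so
$\rA(u,A_2)\le\eps_k$. They also cover $Z$, so $A_1\cup A_2=\Om$. By \eqref{eq:uniform} and Lemma
\ref{lem:strict}, for large $k$ we have
\[
\rA(u,A_1)+\rA(u,A_2)\le\A(u,\Om)+\eps_k<\rA(u,\Om).\qedhere
\]
\end{proof}

\end{document}
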